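# A short proof of Nicolaescu's theorems on monopoles with Seifert ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Nicolaescu's dimension formula for Seiberg–Witten moduli spaces with Seifert ends, and of his values of Frøyshov's original invariant on four families of Brieskorn spheres. Both rest on one identity: on a Seifert manifold, the odd signature operator is minus a Dirac operator plus a rank-one bundle map. The Brieskorn computation evaluates no eta invariant or Dedekind sum, and it extends to all Brieskorn spheres.

## 1. Statements

### The dimension formula

Let $C$ be a closed oriented 2-orbifold of genus $g$, with cone orders $\alpha_i$ and canonical bundle $K$. An orbifold line bundle $E$ has isotropy weights $0\le\gamma_i<\alpha_i$ and a desingularisation $|E|$. Riemann–Roch [K] and Serre duality give
$$\chi(E)=h^0(E)-h^0(KE^{-1})=1-g+\deg|E|,\qquad \deg|E|=\deg E-\sum\gamma_i/\alpha_i .$$

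Let $L$ have degree $\ell\ne0$ and weights $\beta_i$ prime to $\alpha_i$, and let $N$ be its circle bundle. Give $C$ area $\pi$, choose a connection form $\varphi$ with $d\varphi=-2\ell\,\mathrm{vol}_C$, and put $g_r=r^2\varphi^2+g_C$. The *adiabatic connection* on $TN=\mathbb R\oplus TC$ is the trivial connection plus the Levi-Civita connection of $C$.

For this connection, the three-dimensional solutions are described in [MOY]. Each has spinor bundle $E\oplus EK^{-1}$ and connection $A=B+i\rho\varphi$, where $(E,B)$ is pulled back from $C$. There are three kinds:

- *Holomorphic vortices:* $\rho=0$, and the spinor is a holomorphic section of $E$.
- *Antiholomorphic vortices:* $\rho=0$, and the spinor is conjugate to a holomorphic section of $KE^{-1}$.
- *Reducibles:* $0\le\rho<1$ and $\deg E+\rho\ell=\frac12\deg K$.

Let $((x))=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $((x))=0$ for $x\in\mathbb Z$. Define the Dedekind–Rademacher sum
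$$T(E,\rho)=\sum_i\sum_{j=0}^{\alpha_i-1}\left(\!\left(\frac{j\beta_i-\gamma_i-\frac12}{\alpha_i}\right)\!\right)\left(\!\left(\frac{j+\rho}{\alpha_i}\right)\!\right).$$

**Theorem A** [N, §2.3]. *Let $X$ be a spin$^c$ 4-manifold with cylindrical ends over Seifert manifolds as above. Consider an irreducible finite energy solution whose limits are vortices or reducibles with invertible Dirac operator. Let $c_1$ be the Chern form of its determinant connection. The virtual dimension at this solution is*
$$\tfrac14\Big(\int_Xc_1^2-2\chi(X)-3\sigma(X)\Big)+\sum_{\rm ends}\Big(\delta+\frac{\operatorname{sgn}\ell-\ell}4+\ell\rho(1-\rho)+2T(E,\rho)+T(\mathcal O,0)\Big).$$
*For the three kinds of limit, $\delta$ is respectively*
$$\deg|E|+\tfrac12\operatorname{sgn}\ell,\qquad \deg|KE^{-1}|+\tfrac12\operatorname{sgn}\ell,\qquad g-\tfrac12 .$$

To recover the notation of [N], use $((\frac{k-1/2}\alpha))=((\frac k\alpha))-\frac1{2\alpha}+\frac12\mathbf 1_{\alpha\mid k}$. It gives $T(\mathcal O,0)=S(\vec\beta,\vec\alpha)$ and $2T(E,0)=2S+d$. For $\rho\neq0$ it gives $2T(E,\rho)=2S_\rho+F_\rho-\sum_i\big(\frac12+\frac{\rho-1/2}{\alpha_i}\big)$.

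### Frøyshov's invariant

Let $N$ be an oriented homology sphere. Choose a metric and a perturbing 1-form $\nu$ for which all solutions of the Levi-Civita equations are nondegenerate. Let $\theta$ be the reducible solution. Write $i(\mathfrak a,\theta)$ for the expected dimension of the space of trajectories from an irreducible $\mathfrak a$ to $\theta$.

Let $m\ge0$ be the least integer for which there is no such trajectory with $i(\mathfrak a,\theta)=2m+1$. For a spin$^c$ manifold $V$ with end $N$, put
$$F=c_1^2-\sigma(V)-8\operatorname{ind}_{\mathbb C}(\text{Dirac operator on $V$ with limit }\theta).$$
This is independent of $V$, and equals $4\eta_{dir}+\eta_{sign}$ when $\nu=0$. Frøyshov's invariant [F1] is
$$Y(N)=\inf\,(8m+F),$$
the infimum being over the metric and $\nu$.

For a negative definite unimodular form $q$, let $\Theta(q)=\operatorname{rk}q+\max\{q(\xi,\xi):\xi\text{ characteristic}\}$. Like [N], we use two general theorems:

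- **Frøyshov [F1].** If $X$ is smooth, compact and negative definite with boundary $N$, then $\Theta(X)\le Y(N)$.
- **Elkies [E].** $\Theta(q)\ge0$, with equality exactly when $q$ is diagonalizable.

Brieskorn spheres $\Sigma(\alpha_1,\alpha_2,\alpha_3)$ are oriented as boundaries of their negative definite plumbings $W$.

**Theorem B** [N, Introduction].

1. *$Y=0$ for $\Sigma(2,3,6k+1)$, $\Sigma(2,4k+1,4k+3)$ and $\Sigma(3,3k+1,3k+2)$, and $Y=8$ for $\Sigma(2,3,6k-1)$.*
2. *A negative definite manifold bounded by a sphere in the first three families has diagonalizable form.*
3. *If a negative definite manifold bounded by $\Sigma(2,3,6k-1)$ has form $q_1\oplus q_2$ with $q_2\ne0$ even, then $q_2=-E_8$ and $q_1$ is diagonalizable.*

### Previous work and what is new

For cylinders, the dimensions were first computed in [MOY]. Statements B(2) and B(3) also follow from the correction terms of Ozsváth and Szabó [OS], and B(2) follows from Donaldson's theorem. The Floer-theoretic successors of $Y$ [OS, F2] can be computed for Seifert spaces by lattice homology [Ne, DSS]. These results do not bound the infimum $Y$ from above.

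I know of no proof of Theorem A or B(1) other than Nicolaescu's. His separate evaluation of two eta invariants and a transgression is still the method used in [BH]. We make the following replacements.

| In [N] | Here |
|---|---|
| Spectral flow at a vortex, from the perturbation analysis of [N2] | A $2\times2$ block matrix |
| Ouyang's signature eta invariant [O] and a transgression formula | The identity of Lemma 1 |
| Quantitative adiabatic estimates [N1] matching two sets of solutions | One compactness argument; existence of vortices is not needed |
| Dedekind–Rademacher computations of $F$ and $m$, family by family | A perturbation making $m=0$ for both orientations |

In [N], the second and third families of B(1) rest on numerical experiments; here they are proved. We also sharpen Nicolaescu's upper bound $Y\le Z$ [N, Theorem 3.1], whose definition is recalled at the end of §4. The result answers the first two questions of [N, §3.3].

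**Theorem C.** *Every Brieskorn sphere $N$ has $Y(N)=Z(N)=\Theta(W)$. This number is zero if $-N$ bounds a negative definite manifold, for example a contractible one.*

Several ideas are borrowed. The Fourier evaluation of the Dirac eta invariant, the use of short fibres, and the deduction of B(2) and B(3) from B(1) are Nicolaescu's. Identity (4) with $\mu=0$ is the argument of [MOY]. Perturbing by a multiple of a contact form is Taubes's device [T], and the function $\tau$ is Némethi's [Ne]. No result of [N], [N1] or [N2] is used.

## 2. The operators

### Index conventions

Indices, kernels and spectral flows are counted over $\mathbb R$ unless stated otherwise. Suppose self-adjoint elliptic operators $H_0,H_1$ differ in order zero. Let $\operatorname{sf}(H_0,H_1)$ be the net number of eigenvalues crossing zero upwards along a path of such operators. An eigenvalue starting or ending at zero counts one half. This number is additive and independent of the path.

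Suppose an elliptic operator is asymptotic to $\partial_t-H$ on cylindrical ends. Let $I$ be the mean of its two indices with small exponential weights, one growing and one decaying. We use three standard properties [APS]:

- $I$ changes sign under taking adjoints.
- $I$ is constant under deformations that preserve $\dim\ker H$.
- Changing the limit from $H_0$ to $H_1$ changes $I$ by $-\operatorname{sf}(H_0,H_1)$.

The operator $\mathcal A=d^*\oplus d^+$ has limit $S(a,f)=(-{*da}+df,\ d^*a)$, the odd signature operator. By [APS],
$$I(\mathcal A)=-\tfrac12(\chi(X)+\sigma(X)).\tag{1}$$

Let $\mathcal L$ be the gauge-fixed linearisation of the Seiberg–Witten equations. As in [MMR] and [N], the virtual dimension is the index with fixed limits, plus the dimensions of the limiting critical manifolds, minus those of the stabilisers. In our notation,
$$\dim=I(\mathcal L)+\sum_{\rm ends}\big(\tfrac12\dim\ker H-\dim\mathrm{Stab}\big).\tag{2}$$

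### The Dirac operator

Take an oriented orthonormal coframe $e^0=r\varphi,e^1,e^2$, with $e^1,e^2$ pulled back from $C$. Then $de^0=-\kappa\, e^1\wedge e^2$, where $\kappa=2r\ell$. Using the adiabatic connection, put
$$Q=-i\nabla_0,\qquad\bar\partial=\nabla_1+i\nabla_2,\qquad D_A=\begin{pmatrix}Q&\bar\partial^*\\ \bar\partial&-Q\end{pmatrix}.$$
This is the adiabatic Dirac operator, and its symbol defines Clifford multiplication $c$. The Levi-Civita Dirac operator is $D_A-\kappa/4$ [MOY, §5]. We write $D_{\mathcal O}$ for the operator of the trivial connection.

Let $A=B+i\rho\varphi$ with $(E,B)$ pulled back, and put $E_n=EL^{-n}$. The $n$-th Fourier mode along the fibres consists of sections of $E_n\oplus E_nK^{-1}$ over $C$. On it $Q=(n+\rho)/r$. So the eigenvalues of $D_A$ are
$$\frac{n+\rho}r\ \text{ on }H^0(E_n),\qquad-\frac{n+\rho}r\ \text{ on }H^1(E_n),\tag{3}$$
together with pairs $\pm\sqrt{(n+\rho)^2/r^2+\lambda}$, one for each positive eigenvalue $\lambda$ of $\bar\partial^*\bar\partial$ on $E_n$.

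Identify a real 1-form $a$ and a real function $f$ with the spinor
$$(u,v)=(ic(a)-if)(1,0)=\big(a_0-if,\ i(a_1+ia_2)\big).$$

**Lemma 1.** *$S=-D_{\mathcal O}+\kappa P$, where $P(u,v)=(\operatorname{Re}u,0)$.*

*Proof.* We have $da=\sum e^j\wedge\nabla_ja+a_0\,de^0$. Thus $(*da)_0=\nabla_1a_2-\nabla_2a_1-\kappa a_0$, and all other terms of $S$ have their Euclidean form. The two components of $S(a,f)$ are therefore
$$i\nabla_0u+(\nabla_1-i\nabla_2)v+\kappa a_0,\qquad-(\nabla_1+i\nabla_2)u-i\nabla_0v.\qquad∎$$

### The equations

Fix a reducible connection $A_{\rm red}$ whose curvature is pulled back from $C$. For $A=A_{\rm red}+ia$ and $\psi=(\psi_+,\psi_-)$, the equations are
$$(D_A+\mu)\psi=0,\qquad(*da)_0=\tfrac12(|\psi_+|^2-|\psi_-|^2),\qquad i(*da)_1-(*da)_2=\bar\psi_+\psi_- .$$
Here $\mu=0$ in the adiabatic case and $\mu=-\kappa/4$ in the Levi-Civita case. The limit of $\mathcal L$ at a solution is
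$$H=\begin{pmatrix}S&G^*\\ G&D_A+\mu\end{pmatrix},\qquad G(a,f)=(ic(a)-if)\psi .$$

The lower left entry of $D_A^2$ is the curvature term $[\bar\partial,Q]=\bar\psi_+\psi_-$. So $D_A^2\psi=\mu^2\psi$ gives
$$\begin{aligned}\|Q\psi_+\|^2+\|\bar\partial\psi_+\|^2+\|\bar\psi_+\psi_-\|^2&=\mu^2\|\psi_+\|^2,\\ \|Q\psi_-\|^2+\|\bar\partial^*\psi_-\|^2+\|\bar\psi_+\psi_-\|^2&=\mu^2\|\psi_-\|^2.\end{aligned}\tag{4}$$

For either value of $\mu$, call a solution with $\psi_-=0\ne\psi_+$ a holomorphic vortex. Then $B=A+i\mu e^0$ has horizontal curvature, and $\psi_+$ is $B$-parallel along the fibres. Hence the fibre holonomy of $B$ is constant and trivial. So $B$ is pulled back from a bundle $E$ on $C$, and $\psi_+$ is a holomorphic section of $E$.

Conjugation $(\psi_+,\psi_-)\mapsto(-\bar\psi_-,\bar\psi_+)$ preserves the equations and exchanges $E$ with $KE^{-1}$. Statements about antiholomorphic vortices follow by this symmetry.

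### Spectral flow

**Lemma 2.** *Let $r$ be small. Then $\operatorname{sf}(-D_{\mathcal O},S)=\frac12\operatorname{sgn}\ell$. At every holomorphic vortex,*
$$\dim\ker H=2\deg|E|,\qquad\operatorname{sf}(S\oplus D_B,H)=-\tfrac12\operatorname{sgn}\ell .$$

*Proof.* Consider circle-invariant operators on pulled-back bundles of the form
$$\begin{pmatrix}Q&V^*\\ V&-Q+R\end{pmatrix}\begin{pmatrix}x\\y\end{pmatrix},\tag{5}$$
where $V$ is complex linear and $R$ is a real symmetric bundle map with $|R|<1/r$.

When $R=0$, the square of (5) is $Q^2+(V^*V\oplus VV^*)$. This is at least $r^{-2}$ on the nonzero Fourier modes. So (5) is invertible on the sum of those modes whenever $|R|<1/r$. We may therefore restrict to invariant sections, where $Q=0$. This has two consequences.

(a) A path with $R=0$ has symmetric spectrum there, and so has no spectral flow.

(b) The kernel is given by $V^*y=0$ and $Vx+Ry=0$.

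The operator $-D_{\mathcal O}+s\kappa P$ has the form (5), with $x=v$, $y=u$ and $V=-\bar\partial^*$. In its kernel, $u$ is constant and $\bar\partial^*v=s\kappa\operatorname{Re}u$. Integrating gives $s\operatorname{Re}u=0$. So the kernel is constant for $s>0$, and is one dimension larger at $s=0$. The extra vector is $(u,v)=(1,0)$, whose eigenvalue is $s\kappa$. This proves the first claim.

At a vortex, $G(u,v)=(\psi_+u,\psi_+v)$. Let $(\phi_+,\phi_-)$ be the variation of the spinor. By Lemma 1, $H$ has the form (5) with $x=(v,\phi_+)$, $y=(u,\phi_-)$ and
$$Vx=(-\bar\partial^*v+\bar\psi_+\phi_+,\ \bar\partial\phi_++\psi_+v),\qquad Ry=(\kappa\operatorname{Re}u,\ 2\mu\phi_-).$$
Since $\bar\partial\psi_+=0$, the cross terms cancel in
$$\|V^*y\|^2=\|\bar\partial u\|^2+\|\psi_+u\|^2+\|\bar\partial^*\phi_-\|^2+\|\bar\psi_+\phi_-\|^2 .$$
Thus $V^*$ is injective. By (b), the kernel is $\ker V$ for every allowed $R$. Its complex dimension is $\operatorname{ind}V=\chi(E)-\chi(\mathcal O)=\deg|E|$.

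Now start from $-D_{\mathcal O}\oplus D_B$, turn on $\psi_+$, and then turn on $R$. The first stage has no spectral flow by (a). The second has none because the kernel is constant. Hence $\operatorname{sf}(S\oplus D_B,H)=\operatorname{sf}(S,-D_{\mathcal O})$. ∎

### Short fibres

Over an orbifold chart $U$, the manifold $N$ is covered by $U\times\mathbb R$, with $\varphi=d\vartheta+w$. Put $z=r\vartheta$. On the *box* $U\times\{|z|<1\}$, the metric $g_r=(dz+rw)^2+g_C$ converges smoothly to a product as $r\to0$.

## 3. Proof of Theorem A

Here $\mu=0$, so the three-dimensional solutions do not depend on $r$.

**Step 1: we may shrink the fibres.** It suffices to see that $\dim\ker H$ is independent of $r$. At a reducible this follows from Hodge theory and (3).

At a vortex, gauge invariance shows that $H^2$ acts on the $f$ component as $\Delta+|\psi|^2$. So $u$ is real on $\ker H$. Eliminating $x$ from (5) gives $(Q^2+VV^*)y=QRy$. Therefore
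$$\|Qy\|^2+\|V^*y\|^2=\kappa\operatorname{Re}\langle Qu,u\rangle=0 .$$
So $y=0$ and $Qx=Vx=0$, and these conditions do not involve $r$.

**Step 2: one eta invariant.** Write $\eta$ for half the real eta invariant, with zero modes omitted. For a complex operator this is the usual eta invariant. By (3), $\eta(D_A)$ is the value at $s=0$ of
$$\sum_{n+\rho\ne0}\operatorname{sgn}(n+\rho)\,\chi(E_n)\,|n+\rho|^{-s}.$$
Riemann–Roch gives
$$\chi(E_n)=\big(\deg E+\rho\ell-\tfrac12\deg K\big)-\ell(n+\rho)+\sum_i\left(\!\left(\frac{n\beta_i-\gamma_i-\frac12}{\alpha_i}\right)\!\right).$$
The first bracket contributes nothing: it vanishes at a reducible, and it cancels between $n$ and $-n$ when $\rho=0$. The Hurwitz zeta values at $s=0$ are
$$\sum_n|n+\rho|^{1-s}=\rho(1-\rho)-\tfrac16,\qquad\sum_{n\equiv j\ (\alpha)}\frac{\operatorname{sgn}(n+\rho)}{|n+\rho|^{s}}=-2\left(\!\left(\frac{j+\rho}\alpha\right)\!\right).$$
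Hence
$$\eta(D_A)=\tfrac\ell6-\ell\rho(1-\rho)-2T(E,\rho).\tag{6}$$
The case $E=\mathcal O$, $\rho=0$ gives $\eta(D_{\mathcal O})$.

**Step 3: the index.** If $H_0,H_1$ differ in order zero, then $\eta(H_1)-\eta(H_0)-\operatorname{sf}(H_0,H_1)$ is the integral of a local expression in their coefficients and the metric [APS, G]. Our operators have bounded coefficients, with all derivatives, in the boxes, once the flat term $i\rho\,d\vartheta$ is gauged away. Since $\operatorname{vol}N\to0$, these integrals are $o(1)$ as $r\to0$.

Let $\hat D$ be the Dirac operator on $X$ with limits $D_A$. Apply the index theorem [APS] to the Levi-Civita Dirac operator, and then shift its limits by $\kappa/4$. Together with the signature theorem and Lemma 2, this gives
$$\begin{aligned}I(\hat D)&=\tfrac14\int_X\big(c_1^2-\tfrac13p_1\big)-\sum\eta(D_A)+o(1),\\ \tfrac13\int_Xp_1&=\sigma(X)-2\sum\eta(S),\\ \eta(S)&=-\eta(D_{\mathcal O})+\tfrac12\operatorname{sgn}\ell+o(1).\end{aligned}$$
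By (3), $I(\hat D)$ does not depend on $r$. Letting $r\to0$, we obtain
$$I(\hat D)=\tfrac14\Big(\int_Xc_1^2-\sigma(X)\Big)+\sum\Big(\tfrac14\operatorname{sgn}\ell-\eta(D_A)-\tfrac12\eta(D_{\mathcal O})\Big).$$

By Lemma 2, $I(\mathcal L)$ is $I(\mathcal A)+I(\hat D)$ plus $\frac12\operatorname{sgn}\ell$ for each vortex end. In (2), the three kinds of end contribute $\deg|E|$, $\deg|KE^{-1}|$ and $\frac12(2g+1)-1$ respectively. Substituting (1) and (6) proves Theorem A. ∎

## 4. Proofs of Theorems B and C

This section does not use §3.

Let $N=\Sigma(\alpha_1,\alpha_2,\alpha_3)$ and give $C$ constant curvature. Then $g=0$ and $\ell=-1/(\alpha_1\alpha_2\alpha_3)$. Every orbifold line bundle is one of the $E_n=L^{-n}$. In particular $K=E_{n_0}$, where
$$n_0=\alpha_1\alpha_2\alpha_3\big(1-\textstyle\sum1/\alpha_i\big),\qquad-1\le n_0<\alpha_1\alpha_2\alpha_3 .$$

We take $\mu=-\kappa/4>0$ and $A_{\rm red}=A_p=d-ip\varphi$, and write $D_p=D_{A_p}$. The value $p=n_0/2$ gives the unperturbed Levi-Civita equations. Other values correspond to taking $\nu$ to be a multiple of $\varphi$.

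**Lemma 3.** *Fix $p$. For small $r$, every irreducible solution is a holomorphic or antiholomorphic vortex.*

*Proof.* Suppose not. Take solutions with $r\to0$ and neither $\psi_+$ nor $\psi_-$ identically zero. Let $s_\pm$ be $\psi_\pm$, each rescaled to have mean square $1$ on $N$.

The scalar curvature and $F_{A_p}$ are bounded. The Weitzenböck formula and the maximum principle therefore bound $|\psi|$, and hence $|F_A|$. Cover $C$ by finitely many charts. By the usual interior estimates, after gauge transformations and passing to a subsequence, the connections converge in $C^\infty_{loc}$ on each box.

By (4), $(Q,\bar\partial)s_+$ and $(Q,\bar\partial^*)s_-$ tend to zero in $L^2$ on each box. Both operators have injective symbol, so the $s_\pm$ are bounded in $L^2_{1,loc}$. A subsequence converges in $L^2_{loc}$. The limits are smooth and parallel in $z$, with $s_+$ and $\bar s_-$ holomorphic on each slice.

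The fibre averages of $|s_\pm|^2$ and $s_+\bar s_-$ are globally defined on $C$. They converge in $L^1$ to the same expressions in the local limits, so those expressions patch together. The limiting functions $|s_\pm|^2$ have mean $1$. By the identity theorem and connectedness, their zeros are isolated. Hence the limit of $s_+\bar s_-$ is a nonzero holomorphic section of $K$. This contradicts $h^0(K)=g=0$. ∎

For $p\ge-\frac12$, define
$$\tau(p)=\sum_{0\le n<p}\chi(E_n),\quad\text{plus }\tfrac12\chi(E_p)\text{ if }p\in\mathbb Z .$$
By (3),
$$\operatorname{sf}(D_p,D_{p'})=2\tau(p)-2\tau(p').\tag{7}$$

Call $p\in[-\frac12,n_0+\frac12]$ *admissible* if $p\in\frac12+\mathbb Z$ or $p=n_0/2$. If $p=n_0/2$ is an integer, then $E_p^2=K$, so $h^0(E_p)=h^1(E_p)=0$. Thus for admissible $p$ the number $\tau(p)$ is an integer, and by (3) the spectrum of $D_p$ stays away from zero as $r\to0$.

**Proposition 4.** *For admissible $p$ and small $r$, all solutions are nondegenerate. Each irreducible solution $\mathfrak a$ is a vortex on some $E_n$ with $0\le n\le n_0$, and*
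$$i(\mathfrak a,\theta)=2\tau(p)-2\tau(n),\tag{8}$$
*which is odd. Moreover,*
$$F=K_W^2+b_2(W)-8\tau(p),\tag{9}$$
*where $K_W$ is the canonical class of the plumbing.*

*Proof.* For small $r$, the operator $D_p+\mu$ is invertible and $\operatorname{sf}(D_p,D_p+\mu)=0$. So $\theta$ is nondegenerate.

A holomorphic vortex on $E_n$ has $n\ge0$, because $E_n$ has a holomorphic section. Integrating the curvature equation gives
$$n=p-\mu r-\frac1{4\pi|\ell|}\int_C|\psi_+|^2<p .$$
So $n\le n_0$ and $\deg E_n<1$. This forces $\deg|E_n|=0$ and $\chi(E_n)=1$. By conjugation, an antiholomorphic vortex has $p<n\le n_0$ and $\chi(E_n)=-1$. In both cases $2\tau(n)$ is odd, and $\ker H=0$ by Lemma 2.

Up to gauge, $B$ and $A_n$ are both pulled back from $E_n$. So $\operatorname{sf}(D_n,D_B)=0$, by (a) in the proof of Lemma 2. Now (2), (7) and Lemma 2 give
$$i(\mathfrak a,\theta)=\operatorname{sf}(H_\theta,H_{\mathfrak a})-\tfrac12=\big(2\tau(p)-2\tau(n)+\tfrac12\big)-\tfrac12 .$$

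For (9), regard $W$ as the resolution of the total space of $L$. Give it a Hermitian metric with end $dt^2+g_r$, and its canonical spin$^c$ structure. On any almost complex surface, $d^*\oplus d^+$ has the symbol of $\bar\partial^*\oplus\bar\partial$ on $(0,1)$-forms, that is, of the adjoint Dirac operator. The identification is Clifford multiplication on the unit spinor, and on the end it is the one in Lemma 1.

By (1), $I(\mathcal A)=-\frac12$. By Lemma 2, changing the limit from $S$ to $-D_0$ changes this to $-1$. Taking adjoints, the Dirac operator with limit $D_0$ has $I=1=2\tau(0)$. By (7), the Dirac operator with limit $D_p+\mu$ has $I=2\tau(p)$. Its complex index is therefore $\tau(p)$. ∎

Let $\tau_{\min}$ be the minimum of $\tau$. It is attained at an admissible $p$, since $\chi(E_n)\ge0$ for $n>n_0$. Put
$$M=K_W^2+b_2(W)-8\tau_{\min}.$$

**Corollary 5.** *$0\le\Theta(W)\le Y(N)\le M$ and $Y(-N)\le-M$.*

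*Proof.* The first two inequalities are those of Elkies and Frøyshov.

Choose an admissible $p$ with $\tau(p)=\tau_{\min}$. Then $F=M$. By (8), every $i(\mathfrak a,\theta)$ is negative, so $m=0$.

Use the same data on $-N$. The solutions are the same, while $F$ and the spectral flows change sign. So each $i(\mathfrak a,\theta)$ becomes $-1-i(\mathfrak a,\theta)$, which is even. Again $m=0$. ∎

### Proof of Theorem B

If $-N$ bounds a negative definite manifold, then $0\le Y(-N)\le-M$. By Corollary 5, $Y(N)=M=0$.

This covers the first three families. The spheres $\Sigma(2,4k+1,4k+3)$ and $\Sigma(3,3k+1,3k+2)$ bound contractible manifolds [CH]. The sphere $\Sigma(2,3,6k+1)$ is $(1,1,-1/k)$ surgery on the Borromean rings, and hence $+1$ surgery on a twist knot. The trace of this surgery, with reversed orientation, is negative definite.

Now let $N=\Sigma(2,3,6k-1)$, so that $n_0=6k-7$. For $0\le n\le n_0$, the degree of $E_n$ is $n/(6(6k-1))<\frac16$. An effective divisor of this degree is supported at the third cone point. So $h^0(E_n)$ is $1$ if $6\mid n$, and $0$ otherwise. In this range, the sequence $\chi(E_n)=h^0(E_n)-h^0(E_{n_0-n})$ therefore repeats the pattern $1,0,0,0,0,-1$. Hence $\tau_{\min}=0$.

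The plumbing graph is the $-E_8$ graph with its longest arm extended by vertices $v_1,\dots,v_{k-1}$ of weights $-3,-2,\dots,-2$. The projection $w$ of $v_1$ to $-E_8$ is dual to the end vertex, so it is a root and $w^2=-2$. The vectors $v_1+\dots+v_j-w$ have square $-1$ and are orthogonal to each other and to $-E_8$. By adjunction, $K_W$ is zero on $-E_8$ and takes the value $1$ on each of these vectors. Thus $\Theta(W)=8$ and $M=(1-k)+(k+7)=8$. Corollary 5 completes the proof of B(1).

Statement B(2) follows from the theorems of Frøyshov and Elkies. For B(3), we have
$$\Theta(q_1)+\operatorname{rk}q_2=\Theta(q_1\oplus q_2)\le8 .$$
Since $\Theta(q_1)\ge0$ and $\operatorname{rk}q_2\ge8$, it follows that $q_2=-E_8$ and $\Theta(q_1)=0$. ∎

### Proof of Theorem C

The vanishing statement was proved above. Némethi's lattice formula [Ne, §§8, 9, 11], which we use only here, states that $\Theta(W)=K_W^2+b_2(W)-8\tau_{\min}$. So Corollary 5 gives $Y=\Theta(W)=M$.

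Nicolaescu's bound is $Z=8m'+F$, taken at $p=n_0/2$. Here $m'$ is the least $j\ge0$ such that no holomorphic vortex of the adiabatic equations has $i(\mathfrak a,\theta)=2j+1$. These vortices correspond to the integers $0\le n<p$ with $\chi(E_n)=1$ [MOY]. Those are exactly the upward steps of $\tau$ before $p$, each of height one.

The proof of (8) applies equally when $\mu=0$. It shows that $i(\mathfrak a,\theta)=2j+1$ exactly when the step ends at height $\tau(p)-j$.

By Serre duality, $\tau$ is symmetric about $p$ on $[-\frac12,n_0+\frac12]$. So it attains its minimum on $[-\frac12,p]$. Upward steps before $p$ therefore end at every height from $\tau_{\min}+1$ to $\tau(p)$, and none ends at $\tau_{\min}$. Hence $m'=\tau(p)-\tau_{\min}$, and (9) gives $Z=M$. ∎
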